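\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,anchorcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\title[Optimal LRC of linear distance]{The length of optimal locally repairable codes of linear distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\fE{\mathfrak{E}}
\def\mL{\mathcal{L}}
\def\mP{\mathcal{P}}
\def\mG{\mathcal{G}}
\def\Ga{\alpha}
\def\ev{{\rm ev}}

\begin{document}

\maketitle

\begin{abstract}
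A locally repairable code is called optimal when it meets the Singleton-type bound. Li, Ma and Xing used elliptic curves to obtain optimal $q$-ary codes of length about $q+2\sqrt q$ whose distance can be any proportion of the length. Later work passed to curves of higher genus and to $(r,\delta)$-locality, where a repair group corrects $\delta-1$ erasures. For fixed $r$ and $\delta$, the length of such families has stayed at $q+O(\sqrt q)$, while the known upper bound is about $\delta q$.

We prove that $\delta q$ is the true order of magnitude for every fixed $r$, all large $q$ and all $\delta\le q-r+1$. We also prove that the maximal length is $(1+o(1))\delta q$ once $\delta$ is much larger than $r\log q$. The new step is to spread each repair group over several curves. It gives explicit optimal codes of length $(r+\delta-1)(q-1)/r$ whenever $r$ divides $q-1$ and $\delta-1$. Conversely, for fixed $r$ and $\delta$ this length is asymptotically the largest that the Goppa bound can certify. For $\delta=2$ the Goppa bound cannot certify more than $q+1+2\sqrt q$, on curves of any genus.
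\end{abstract}

\section{Introduction}\label{sec:1}
In a distributed storage system one wants to rebuild a lost symbol from a few others. A code has {\it locality} $r$ if $r$ other symbols always suffice \cite{GHSY12}. More generally, it has {\it $(r,\delta)$-locality} if every coordinate lies in a repair group of size at most
\[N:=r+\delta-1\]
inside which any $\delta-1$ erasures can be corrected \cite{PKLK12}. Ordinary locality is the case $\delta=2$. An $[n,k,d]_q$ code with $(r,\delta)$-locality satisfies the Singleton-type bound \cite{GHSY12,PKLK12}
\begin{equation}\label{eq:1}
d\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1),
\end{equation}
and it is called {\it optimal} if equality holds. Throughout, codes are linear, $r,\delta\ge2$, and $\log$ is the natural logarithm.

This paper is about the question raised in \cite{LMX19}: how far beyond $q+1$ can the length of an optimal code go if its distance is to be linear in the length? It is known (see \cite{HXC17} and Lemma \ref{lem:2.2}) that an optimal code with $k\ge2$ has
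\begin{equation}\label{eq:2}
d\le \delta q,\qquad\text{and even}\quad d\le q\ \text{ unless }\ k\equiv1\pmod r.
\end{equation}
Large distances therefore require $k=rt+1$, and then \eqref{eq:1} reads $d\le n-Nt$. We call $n=N\ell$ an {\it admissible length} if there is an optimal
\[[\,n=N\ell,\ k=rt+1,\ d=n-Nt\,]_q\]
code with $(r,\delta)$-locality for every $t$ with $1\le t<\ell$. The relative distances of these codes run through all the values $1/\ell,\dots,(\ell-1)/\ell$. Let $n_q(r,\delta)$ be the largest admissible length. Taking $t=1$ in \eqref{eq:2} gives
\begin{equation}\label{eq:3}
n_q(r,\delta)\le \delta q+N.
\end{equation}

\subsection{Known results}
The codes of Tamo and Barg \cite{TB14} are subcodes of Reed--Solomon codes and have length at most $q$. Length $q+1$ was reached in \cite{JMX20}. Li, Ma and Xing \cite{LMX19} obtained lengths close to $q+2\sqrt q$ from elliptic curves, for $\delta=2$ and $r\in\{2,3,5,7,11,23\}$, and Ma and Xing \cite{MX23} added many further localities. Curves of genus two give codes of length near $q+4\sqrt q$ that are optimal or miss \eqref{eq:1} by one \cite{HZ25}.

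For $\delta\ge3$, Gao, Shi and Fang \cite{GSF25} constructed optimal codes from elliptic, hyperelliptic and superelliptic curves. Their Table I collects the known families with flexible distance. When $r$ and $\delta$ are fixed, these families have length $q+O(\sqrt q)$.\footnote{The table also credits \cite{SVV21} with length $4q$ for $(r,\delta)=(3,2)$. By \eqref{eq:2} such codes cannot have relative distance strictly between $1/2$ and $1$, so we leave this entry aside.} They exceed $q$ by a constant factor only for special parameters with $N$ at least of order $\sqrt q$. Very recently, optimal codes of quadratic length were obtained from Kummer extensions \cite{MQW26}. By \eqref{eq:2}, such a length is compatible with linear distance only if $\delta$ is at least of order $q$.

Much longer optimal codes exist when the distance is a small constant \cite{BHHMV17,GXY19,CMST20,XY22}, but their relative distance tends to zero. At linear distance, a gap of a factor about $\delta$ has remained between the constructions and the bound \eqref{eq:3} for most parameters.

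\subsection{Our main results}
We show that the upper bound has the right order. A curve of bounded genus has only $q+O(\sqrt q)$ rational points, so we evaluate on several curves at once. Every repair group takes at least $r$ points from each curve. This prevents a codeword from vanishing on a whole curve, and so the Goppa bounds of the curves can be added. The first outcome is explicit.

\begin{theorem}\label{thm:1.1}
Let $s\ge r$ be a divisor of $N$.
\begin{itemize}
\item[{\rm (i)}] If $s\mid q-1$ and $N\le q-1$, then $N(q-1)/s$ is an admissible length.
\item[{\rm (ii)}] If $s\mid q$ and $N\le q$, then $Nq/s$ is an admissible length.
\end{itemize}
\end{theorem}

For example, if $r\mid q-1$ and $2r<q$, we get length $2q-2$ already for $\delta=r+1$. For larger $\delta$ we replace the curves by independently chosen arcs, one for each repair group. This attains \eqref{eq:3} asymptotically, over every field.

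\begin{theorem}\label{thm:1.2}
Let $N\le q$ and $0<\epsilon<1$. If $\epsilon^2N\ge4r\log q$, then $N\lfloor(1-\epsilon)q\rfloor$ is an admissible length. Consequently,
\[n_q(r,\delta)=(1+o(1))\,\delta q\qquad\text{whenever}\quad \frac{\delta}{r\log q}\to\infty\ \text{ and }\ N\le q.\]
\end{theorem}

With the help of elliptic curves, all remaining parameters can be covered.

\begin{theorem}\label{thm:1.3}
There is an absolute constant $c>0$ with the following property. For every $r$, every prime power $q\ge q_0(r)$ and every $\delta$ with $N\le q$,
\[\frac{c}{r\log^3r}\,Nq\ \le\ n_q(r,\delta)\ \le\ \delta q+N.\]
\end{theorem}

The distance of an algebraic geometry code is normally proved by the Goppa bound, that is, by comparing the number of zeros of a function with the degree of a divisor. Our last theorem shows how far this method can go, with no restriction on the genus or on the number of curves. The class of codes is defined in Section \ref{subsec:2.3}.

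\begin{theorem}\label{thm:1.4}
Let $C$ be an algebraic geometry code on one or several curves, of length $n$ and dimension $k\ge2$, with $(r,\delta)$-locality. Suppose that its designed distance equals the right-hand side of \eqref{eq:1}.
\begin{itemize}
\item[{\rm (i)}] If $k\not\equiv1\pmod r$, then $n\le q+1$.
\item[{\rm (ii)}] If $\delta\le r$, then $n\le q+1+2(\delta-1)\sqrt q$.
\item[{\rm (iii)}] In all cases, $n\le\lfloor N/r\rfloor\,(q+1+N^2\sqrt q)$.
\end{itemize}
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[(i)] Fix $r$ and $0<\Delta<1$. By \eqref{eq:2} and Theorem \ref{thm:1.3}, the largest length of an optimal code with $k\ge2$ and $d\ge\Delta n$ is $\Theta(\delta q)$, uniformly in $\delta\le q-r+1$.
\item[(ii)] For fixed $r$ and $\delta$, Theorem \ref{thm:1.4}(iii) shows that Theorem \ref{thm:1.1} with $s=r$ is asymptotically the best that the Goppa bound allows. When $r\log q=o(\delta)$ and $\delta=o(q^{1/4})$, Theorem \ref{thm:1.2} beats that limit by a factor of about $r$.
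\item[(iii)] For $\delta=2$ we do not obtain longer codes than those of \cite{LMX19}. Theorem \ref{thm:1.4}(ii) says that no curve can give more than $q+1+2\sqrt q$ through the Goppa bound. For arbitrary codes the gap between this and $2q+r+1$ remains open. For $r=2$, an admissible length $(1+\epsilon)q$ would give about that many points in the plane with no four collinear, whose existence is an old open problem \cite{BH05}. More generally, for bounded $\delta$ we determine $n_q(r,\delta)$ only up to a factor depending on $r$.
\item[(iv)] Our space of functions is the one used in \cite{LMX19}, which builds on \cite{BHHMV17}; see \cite{SVV21} for the viewpoint of ruled surfaces. On each single curve, Theorem \ref{thm:1.1} evaluates as in \cite{TB14}. For $r=2$ and $k=3$ its point set is a union of conics, a classical device for plane arcs \cite{BH05}. The proofs of Theorems \ref{thm:1.2} and \ref{thm:1.3} use random choices.
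\end{itemize}
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:2} recalls what we need about locality and function fields, and defines algebraic geometry codes on several curves. Section \ref{sec:3} derives from elliptic curves a supply of rational functions with many split values. Section \ref{sec:4} contains the constructions and the proofs of Theorems \ref{thm:1.1}--\ref{thm:1.3}. Theorem \ref{thm:1.4} is proved in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Locally repairable codes}\label{subsec:2.1}

\begin{defn}
A linear code $C\subseteq\F_q^n$ has $(r,\delta)$-locality if every coordinate belongs to a set $R\subseteq\{1,\dots,n\}$ with $|R|\le N$ such that each codeword has either no nonzero entry in $R$ or at least $\delta$ of them. Such a set $R$ is a repair group.
\end{defn}

For a set $S$ of coordinates, let $C_S$ be the subcode of words that vanish on $S$, and put $\rho(S)=k-\dim C_S$. The next two lemmas are standard. We include their proofs because we do not assume that repair groups are disjoint.

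\begin{lemma}\label{lem:2.1}
Let $C$ be a code of dimension $k$ with $(r,\delta)$-locality. Let $u\ge0$ and $\rho$ be integers with $ur\le\rho<k$. Then there is a set $S$ with $\rho(S)=\rho$ and $|S|\ge\rho+u(\delta-1)$.
\end{lemma}
\begin{proof}
Start from $S=\emptyset$. Suppose that after $j<u$ steps we have $\rho(S)\le jr$ and $|S|\ge\rho(S)+j(\delta-1)$. Then $C_S\ne0$, so some repair group $R$ contains a coordinate on which $C_S$ does not vanish. The restriction of $C_S$ to $R\setminus S$ has dimension $e=\rho(S\cup R)-\rho(S)\ge1$ and distance at least $\delta$. The classical Singleton bound gives $e+\delta-1\le|R\setminus S|\le N$, and in particular $e\le r$. Hence $S\cup R$ satisfies the two inequalities for $j+1$. After $u$ steps, add single coordinates, each raising $\rho(S)$ by one, until $\rho(S)=\rho$.
\end{proof}

\begin{lemma}\label{lem:2.2}
Every optimal code of dimension $k\ge2$ satisfies \eqref{eq:2}.
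\end{lemma}
\begin{proof}
Put $t=\lceil k/r\rceil-1=\lfloor(k-1)/r\rfloor$ and $u=\lfloor(k-2)/r\rfloor$. Take $S$ from Lemma \ref{lem:2.1} with $\rho=k-2$. By optimality,
\[n-|S|\le n-k+2-u(\delta-1)=d+1+(t-u)(\delta-1).\]
The code $C_S$ has $q+1$ subspaces of dimension one, and each coordinate outside $S$ vanishes on at least one of them. Adding their weights gives $(q+1)d\le q(n-|S|)$. Thus $d\le q\,(1+(t-u)(\delta-1))$. Finally, $t-u$ equals $1$ if $r\mid k-1$ and $0$ otherwise.
\end{proof}

\subsection{Function fields}\label{subsec:2.2}
All function fields have full constant field $\F_q$; see \cite{St09} for the following facts. Let $E$ have genus $\gamma$ and let $D$ be a divisor. A nonzero element of the Riemann--Roch space $\mL(D)$ vanishes at no more than $\deg D$ places outside the support of $D$. If $\mL(D)\ne0$, then $\dim\mL(D)\le\deg D+1$. If $\deg D\ge2\gamma-1$, then $\dim\mL(D)=\deg D+1-\gamma$. By the Hasse--Weil bound, the number of rational places differs from $q+1$ by at most $2\gamma\sqrt q$.

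\begin{lemma}\label{lem:2.3}
If $\dim\mL(D)\ge\rho+1$ and $\deg D<2\rho$ for some $\rho\ge1$, then $\gamma\le\deg D-\rho$.
\end{lemma}
\begin{proof}
Clifford's theorem gives $\dim\mL(D)\le1+\frac12\deg D$ when $0\le\deg D\le2\gamma-2$. This is excluded by the hypotheses, so $\deg D\ge2\gamma-1$ and $\rho+1\le\deg D+1-\gamma$.
\end{proof}

We shall also use the following part of Waterhouse's classification.

\begin{lemma}[\cite{Wa69}]\label{lem:2.4}
Let $\tau$ be an integer coprime to $q$ with $|\tau|\le2\sqrt q$. Then some elliptic curve over $\F_q$ has exactly $q+1-\tau$ rational points.
\end{lemma}

\subsection{Algebraic geometry codes on several curves}\label{subsec:2.3}
Let $E_1,\dots,E_m$ be function fields. For each $j$, let $\mP_j$ be a set of rational places of $E_j$, and let $D_j$ be a divisor whose support avoids $\mP_j$. Let $V$ be a vector space of dimension $k$ with {\it injective} linear maps $\iota_j:V\to\mL(D_j)$. The associated code is
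\[C=\left\{\big(\iota_j(f)(P)\big)_{1\le j\le m,\ P\in\mP_j}:\ f\in V\right\}.\]
Its length is $n=\sum_j|\mP_j|$, and its {\it designed distance} is
\[d^*=n-\sum_{j=1}^m\deg D_j,\]
which we require to be positive. A nonzero $f$ produces at most $\deg D_j$ zeros on $\mP_j$ for each $j$. Hence $C$ has dimension $k$ and distance at least $d^*$. For $m=1$ these are the usual subcodes of algebraic geometry codes, as in \cite{TB14,LMX19}.

\section{Rational functions with many split values}\label{sec:3}
Let $g\in\F_q(x)$ have degree $s$. We say that $y\in\F_q$ {\it splits} for $g$ if there are $s$ distinct elements $\Ga\in\F_q$ with $g(\Ga)=y$. Monomials and additive polynomials have many split values, but only for special degrees. Elliptic curves provide every degree, at the cost of a factor two. The groups of automorphisms used below are those of \cite{MX23}, and the induced maps of the line are also the basis of \cite{BCKL23}. What we need is a set of values that split for several degrees simultaneously.

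\begin{lemma}\label{lem:3.1}
Let $2\le M\le\sqrt q$. There is a set $Y\subseteq\F_q$ with
\[|Y|\ge\frac{q-2\sqrt q}{2M}-2\]
such that, for every divisor $s$ of $M$, all elements of $Y$ split for some $g_s\in\F_q(x)$ of degree $s$.
\end{lemma}
\begin{proof}
Let $p$ be the characteristic. The interval $[q+1-2\sqrt q,\,q+1+2\sqrt q]$ contains two consecutive multiples of $M$. Write them as $q+1-\tau$. If $p\mid M$, then both values of $\tau$ are $1$ modulo $p$. If $p\nmid M$, they are not both divisible by $p$. By Lemma \ref{lem:2.4} there is an elliptic curve $\fE/\F_q$ whose group $\fE(\F_q)$ has order divisible by $M$. Let $T$ be a subgroup of order $M$. Let $E=\F_q(\fE)$, and let $X\in E$ be the first Weierstrass coordinate.

For a subgroup $U$ of $T$, the maps $P\mapsto\pm P+Q$ with $Q\in U$ form a group $\mG_U$ of $2|U|$ automorphisms of $E$. The function
\[h_U(P)=\sum_{Q\in U}X(P+Q)\]
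is invariant under $\mG_U$. It has a double pole at each point of $U$ and no other pole, so its degree is $2|U|$. It follows that $\F_q(h_U)$ is the fixed field of $\mG_U$. Given $s\mid M$, choose $U$ of order $M/s$. Since $h_T$ is fixed by $\mG_U$, we have $h_T=g_s(h_U)$ for a rational function $g_s$, whose degree is $2M/(2|U|)=s$.

Put $Y=\{h_T(P):\ P\in\fE(\F_q),\ 2P\notin T\}$. At most $4M$ points satisfy $2P\in T$, and $h_T$ takes each value at most $2M$ times. This gives the stated bound on $|Y|$. If $2P\notin T$, the $\mG_T$-orbit of $P$ consists of $2M$ rational points outside $T$. The function $h_U$ is finite on this orbit and takes each value at most $2M/s$ times. So it takes at least $s$ distinct values $\Ga\in\F_q$ there, and each of them satisfies $g_s(\Ga)=h_T(P)$.
\end{proof}

\section{Construction of optimal locally repairable codes}\label{sec:4}

\subsection{A general construction}
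By an {\it affine arc} we mean a list of $N$ vectors in $\F_q^r$, all with first coordinate $1$, any $r$ of which are linearly independent. The vectors $(1,w,\dots,w^{r-1})$ for $N$ distinct elements $w\in\F_q$ are an example.

Let $Y\subseteq\F_q$ have $\ell$ elements. Suppose that an affine arc $v_{y,1},\dots,v_{y,N}$ is given for each $y\in Y$. For $t\ge0$ put
\[V_t=\left\{f=(f_0,\dots,f_{r-1})\in\F_q[z]^r:\ \deg f_0\le t,\ \deg f_i\le t-1\text{ for }i\ge1\right\}.\]
This space has dimension $rt+1$. For $f\in V_t$ define
\[\ev(f)=\big(f(y)\cdot v_{y,i}\big)_{y\in Y,\ 1\le i\le N}\in\F_q^{N\ell},\]
where the dot is the standard inner product. Let $Z(f)$ be the number of zero entries of $\ev(f)$.

\begin{prop}\label{prop:4.1}
Let $1\le t<\ell$. If $Z(f)\le Nt$ for every nonzero $f\in V_t$, then $\ev(V_t)$ is an optimal $[N\ell,\,rt+1,\,N(\ell-t)]_q$ code with $(r,\delta)$-locality.
\end{prop}
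\begin{proof}
Since $Nt<N\ell$, the map $\ev$ is injective on $V_t$, and the distance is at least $N(\ell-t)$. A nonzero vector $f(y)$ is orthogonal to at most $r-1$ members of an affine arc. So the $N$ entries indexed by $y$ either all vanish or include at least $N-r+1=\delta$ nonzero ones. They form a repair group. For $k=rt+1$ the right-hand side of \eqref{eq:1} is $N\ell-rt-t(\delta-1)=N(\ell-t)$, so equality holds.
\end{proof}

It remains to choose the arcs so that $Z(f)\le Nt$, with $\ell$ as large as possible.

\subsection{Codes from several rational curves}
Let $g_1,\dots,g_m\in\F_q(x)$, not necessarily distinct, have degrees $s_1,\dots,s_m$ with
\begin{equation}\label{eq:4}
s_j\ge r\quad\text{for all }j,\qquad s_1+\dots+s_m=N.
\end{equation}
Let $G_j$ be the pole divisor of $g_j$. Choose vectors of functions
\[b_j=(1,b_{j,1},\dots,b_{j,r-1})\qquad\text{with}\quad b_{j,i}\in\mL(G_j).\]
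If $y$ splits for every $g_j$, we attach to it the list of $N$ vectors
\begin{equation}\label{eq:5}
b_j(\Ga),\qquad 1\le j\le m,\quad g_j(\Ga)=y.
\end{equation}

\begin{prop}\label{prop:4.2}
Let $Y$ be a nonempty set of values that split for all $g_j$, and assume that \eqref{eq:5} is an affine arc for every $y\in Y$. Then $N|Y|$ is an admissible length.
\end{prop}
\begin{proof}
Let $t\ge1$ and $0\ne f\in V_t$. For each $j$ consider
\[F_j=f_0(g_j)+\sum_{i=1}^{r-1}b_{j,i}\,f_i(g_j)\in\F_q(x).\]
The degree conditions in $V_t$ show that $F_j\in\mL(tG_j)$. The entry of $\ev(f)$ that belongs to the vector $b_j(\Ga)$ is $F_j(\Ga)$.

We claim that $F_j\ne0$ for every $j$. Dividing $f$ by the greatest common divisor $h$ of its components divides $F_j$ by the nonzero function $h(g_j)$. So for this claim we may assume that the components are coprime. Take any $y\in Y$; then $f(y)\ne0$. At the $s_j\ge r$ solutions of $g_j(\Ga)=y$, the function $F_j$ takes the values $f(y)\cdot b_j(\Ga)$. At most $r-1$ of these vanish, which proves the claim.

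Hence $F_j$ vanishes at no more than $ts_j$ of the points $\Ga$. Each pair $(j,\Ga)$ indexes at most one entry, because $y=g_j(\Ga)$. Therefore $Z(f)\le t(s_1+\dots+s_m)=Nt$, and Proposition \ref{prop:4.1} applies.
\end{proof}

These are algebraic geometry codes in the sense of Section \ref{subsec:2.3}, on $m$ copies of the projective line, with $\iota_j(f)=F_j$ and $D_j=tG_j$.

\medskip
{\bf Proof of Theorem \ref{thm:1.1}:}
\begin{proof}
Put $m=N/s$.

(i) Let $Y$ be the group of $s$-th powers in $\F_q^*$. It has $(q-1)/s\ge m$ elements. Choose distinct $\lambda_1,\dots,\lambda_m\in Y$ and put $g_j=\lambda_jx^s$. For $y\in Y$, the equation $g_j(\Ga)=y$ says that $\Ga^s=y/\lambda_j\in Y$. It has $s$ solutions, and different $j$ give disjoint sets of solutions.

(ii) Let $H$ be an additive subgroup of $\F_q$ of order $s$, and let $g=\prod_{h\in H}(x-h)$. This polynomial is additive with kernel $H$, so $Y=g(\F_q)$ is a subgroup of order $q/s\ge m$. Choose distinct $\lambda_1,\dots,\lambda_m\in Y$ and put $g_j=g+\lambda_j$. Again every $y\in Y$ splits for all $g_j$, with disjoint sets of solutions.

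In both cases take $b_j=(1,x,\dots,x^{r-1})$ for all $j$. This is allowed because $g_j$ is a polynomial of degree $s\ge r$. The list \eqref{eq:5} consists of the vectors $(1,\Ga,\dots,\Ga^{r-1})$ for $N$ distinct elements $\Ga$, so it is an affine arc. Proposition \ref{prop:4.2} completes the proof.
\end{proof}

\begin{rmk}
These codes are easy to decode. A codeword consists of $m$ Reed--Solomon words, each from a code of distance $s(\ell-t)=d/m$, and any one of them determines $f$. If fewer than $d/2$ errors occur, one of the $m$ words has fewer than $d/(2m)$ errors. It suffices to decode each word separately and test the resulting candidates.
\end{rmk}

\begin{ex}{\rm
Let $q=13$ and $(r,\delta)=(2,3)$. Take $g_1=x^2$ and $g_2=4x^2$. The six repair groups are as follows.
\[\begin{array}{c|cccccc}
y&1&3&4&9&10&12\\ \hline
g_1(\Ga)=y&\pm1&\pm4&\pm2&\pm3&\pm6&\pm5\\
g_2(\Ga)=y&\pm6&\pm2&\pm1&\pm5&\pm3&\pm4
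\end{array}\]
Evaluating $f_0(y)+\Ga f_1(y)$ gives an optimal $[24,2t+1,24-4t]_{13}$ code for each $1\le t\le5$. An elliptic curve over $\F_{13}$ has at most $21$ rational points.
}\end{ex}

\begin{ex}{\rm
Let $q=256$, where elliptic curves have at most $289$ rational points. Theorem \ref{thm:1.1} gives optimal $[510,3t+1,510-6t]$ codes with $(3,4)$-locality for $1\le t\le84$. It also gives optimal $[1024,2t+1,1024-8t]$ codes with $(2,7)$-locality for $1\le t\le127$.
}\end{ex}

\subsection{Codes from random arcs}
Suppose that every repair group uses vectors of the form $(1,w,\dots,w^{r-1})$. Then the $r-1$ most frequent values of $w$ account for at least $(r-1)n/q$ coordinates. They are the roots of a polynomial of degree $r-1$, whose coefficient vector lies in $V_1$. The condition $Z(f)\le N$ thus forces $n\le Nq/(r-1)$. To reach \eqref{eq:3} we move the arc independently in each group. The following lemma lets us disregard the groups on which a codeword vanishes identically.

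\begin{lemma}\label{lem:4.5}
Suppose that $Z(f)\le Nt$ whenever $t\ge1$, $f\in V_t$ and $f(y)\ne0$ for all $y\in Y$. Then $Z(f)\le Nt$ for every $t\ge0$ and every nonzero $f\in V_t$.
\end{lemma}
\begin{proof}
We use induction on $t$. A nonzero element of $V_0$ is a multiple of $(1,0,\dots,0)$, so $Z(f)=0$. Let $t\ge1$ and suppose that $f(y)=0$ for some $y\in Y$. Then $f=(z-y)\tilde f$ with $0\ne\tilde f\in V_{t-1}$, and $Z(f)\le N+Z(\tilde f)\le Nt$.
\end{proof}

{\bf Proof of Theorem \ref{thm:1.2}:}
\begin{proof}
Choose $Y\subseteq\F_q$ of size $\ell=\lfloor(1-\epsilon)q\rfloor$. Fix distinct $w_1,\dots,w_N\in\F_q$, and let $u_i$ be the column vector with entries $1,w_i,\dots,w_i^{r-1}$. Let $\Gamma$ be the group of invertible $r\times r$ matrices with first row $e=(1,0,\dots,0)$. Choose $A_y\in\Gamma$ uniformly and independently for $y\in Y$, and put $v_{y,i}=A_yu_i$. These vectors form an affine arc for every $y$.

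Fix $y$ and a nonzero row vector $a$. Let $X$ be the number of indices $i$ with $aA_yu_i=0$. If $a$ is a multiple of $e$, then $X=0$. The group $\Gamma$ acts transitively on the other $q^r-q$ row vectors. So in the remaining case $aA_y$ is the coefficient vector of a uniformly random nonconstant polynomial of degree less than $r$, and $X$ counts its roots among the $w_i$. This polynomial vanishes at $j$ prescribed points with probability
\[\frac{q^{r-j}-1}{q^r-q}\le q^{-j}\qquad\text{if }1\le j\le r-1,\]
and with probability $0$ if $j\ge r$. In either case $\EE\binom Xj\le\binom Njq^{-j}$ for all $j$. Hence, for $\xi\ge1$,
\begin{equation}\label{eq:6}
\EE\,\xi^X=\sum_{j\ge0}(\xi-1)^j\,\EE\binom Xj\le\left(1+\frac{\xi-1}q\right)^N\le\exp\left(\frac{(\xi-1)N}q\right).
\end{equation}

Now fix $t\ge1$ and $f\in V_t$ with $f(y)\ne0$ for all $y\in Y$. Then $Z(f)$ is a sum of $\ell$ independent variables that satisfy \eqref{eq:6}. Take $\xi=1/(1-\epsilon)$. Since $\ell(\xi-1)\le\epsilon q$, we get $\EE\,\xi^{Z(f)}\le\exp(\epsilon N)$. Markov's inequality and $\log(1-\epsilon)\le-\epsilon-\epsilon^2/2$ give
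\[\Pr[Z(f)>Nt]\le(1-\epsilon)^{Nt}\exp(\epsilon N)\le\exp(-\epsilon^2Nt/2)\le q^{-2rt}.\]
Up to scalars, $V_t$ has fewer than $2q^{rt}$ nonzero elements. So the hypothesis of Lemma \ref{lem:4.5} fails with probability at most
\[\sum_{t\ge1}2q^{-rt}=\frac2{q^r-1}<1.\]
By Lemma \ref{lem:4.5} and Proposition \ref{prop:4.1}, the length $N\ell$ is admissible.

Finally, suppose that $\delta/(r\log q)\to\infty$ and $N\le q$. Then $q\to\infty$ and $N/\delta\to1$, and we may take $\epsilon=2\sqrt{r\log q/N}\to0$. Together with \eqref{eq:3} this gives the asymptotic formula.
\end{proof}

\begin{ex}{\rm
Let $q=2^{16}$, $r=4$ and $N=2^{14}$. Theorem \ref{thm:1.1} gives $16384$ repair groups. Theorem \ref{thm:1.2} with $\epsilon=0.105$ gives $58654$, and \eqref{eq:3} allows at most $65525$.
}\end{ex}

\subsection{Arbitrary fields and parameters}
We first show that the arc condition in Proposition \ref{prop:4.2} costs almost nothing when $N$ is small.

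\begin{prop}\label{prop:4.7}
Let $g_1,\dots,g_m$ satisfy \eqref{eq:4}, and let $Y_0$ be a nonempty set of values that split for all of them. If $2N^r\le q-1$, then $n_q(r,\delta)\ge N|Y_0|/2$.
\end{prop}
\begin{proof}
Choose all $b_{j,i}\in\mL(G_j)$ uniformly and independently, and fix $y\in Y_0$. The space $\mL(G_j)$ has dimension $s_j+1$. The subspace that vanishes at the $s_j$ solutions of $g_j(\Ga)=y$ is the Riemann--Roch space of a divisor of degree zero on the line, so it has dimension one. Evaluation at these solutions therefore maps $\mL(G_j)$ onto $\F_q^{s_j}$. It follows that the $N$ vectors \eqref{eq:5} are independent random points, uniformly distributed in $\{1\}\times\F_q^{r-1}$.

One such point lies in the span of $i$ others with probability at most $q^{i-r}$. So $r$ prescribed points are linearly dependent with probability at most $\sum_{i=1}^{r-1}q^{i-r}<1/(q-1)$. Hence \eqref{eq:5} fails to be an affine arc with probability at most $N^r/(q-1)\le1/2$. For some choice of the $b_{j,i}$ it is an affine arc for at least half of the $y\in Y_0$. Apply Proposition \ref{prop:4.2} to these values.
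\end{proof}

{\bf Proof of Theorem \ref{thm:1.3}:}
\begin{proof}
The upper bound is \eqref{eq:3}. If $N\ge16r\log q$, then Theorem \ref{thm:1.2} with $\epsilon=1/2$ gives $n_q(r,\delta)\ge N\lfloor q/2\rfloor$. So assume that $N<16r\log q$. Then $2N^r\le q-1$ and $N\le\sqrt q$ once $q$ is large in terms of $r$.

Let $B$ be the least positive integer for which $M={\rm lcm}(1,\dots,B)$ satisfies $M\ge rB$. By minimality,
\[M\le B\cdot{\rm lcm}(1,\dots,B-1)<rB^2.\]
Chebyshev's estimate $\log M=\Omega(B)$ now gives $B=O(\log r)$. Hence $BM=O(r\log^3r)$, with an absolute implied constant. We may also assume that $M\le\sqrt q$.

If $N<BM$, take $m=1$ and $s_1=N$, and apply Lemma \ref{lem:3.1} with $N$ in place of $M$.

If $N\ge BM$, write $M=u_1\cdots u_\kappa$ with pairwise coprime prime powers $u_i$. Then $u_i\le B$ and $\kappa\le B$. Choose integers $0\le a_i<u_i$ with $a_iM/u_i\equiv N\pmod{u_i}$. The sum $\sum_ia_iM/u_i$ is congruent to $N$ modulo $M$, and it is less than $\kappa M\le N$. Thus $N=s_1+\dots+s_m$, where each $s_j$ equals $M$ or some $M/u_i$. Every $s_j$ divides $M$ and is at least $M/B\ge r$. Apply Lemma \ref{lem:3.1} to $M$.

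In both cases we obtain functions that satisfy \eqref{eq:4} and have at least $(q-2\sqrt q)/(2BM)-2$ common split values. Proposition \ref{prop:4.7} gives $n_q(r,\delta)\ge Nq/(5BM)$ for all large $q$.
\end{proof}

\section{The limit of the Goppa bound}\label{sec:5}
The idea is to shorten the code along repair groups until only a linear system of degree at most $N$ is left on the curves. Such a system restricts the curves themselves. It therefore bounds all their rational points, including those removed by the shortening.

\medskip
{\bf Proof of Theorem \ref{thm:1.4}:}
\begin{proof}
We keep the notation of Section \ref{subsec:2.3} and put $t=\lceil k/r\rceil-1$. The hypothesis says that
\[\sum_{j=1}^m\deg D_j=k-1+t(\delta-1).\]
Let $S$ be a set of coordinates. Let $A_j$ be $D_j$ minus the sum of the places of $\mP_j$ that belong to $S$. The subcode $C_S$ corresponds to a subspace of $V$. Since $\iota_j$ is injective, the image $W_j$ of this subspace satisfies
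\begin{equation}\label{eq:7}
W_j\subseteq\mL(A_j),\qquad\dim W_j=k-\rho(S),\qquad\sum_{j=1}^m\deg A_j=k-1+t(\delta-1)-|S|.
\end{equation}

Suppose first that $k\not\equiv1\pmod r$, so that $tr\le k-2$. Take $S$ from Lemma \ref{lem:2.1} with $u=t$ and $\rho=k-2$. By \eqref{eq:7}, each $W_j$ has dimension two and $\sum_j\deg A_j\le1$. But $\dim\mL(A_j)\ge2$ forces $\deg A_j\ge1$. So $m=1$ and $\deg A_1=1$, and $E_1$ has genus zero by Lemma \ref{lem:2.3}. Thus $n\le q+1$. This proves (i), and also (ii) and (iii) for such $k$.

From now on let $k=rt+1$, where $t\ge1$. Take $S$ from Lemma \ref{lem:2.1} with $u=t-1$ and $\rho=r(t-1)$. Then $|S|\ge N(t-1)$, and \eqref{eq:7} gives
\[\dim W_j=r+1,\qquad\deg A_j\ge r,\qquad\sum_{j=1}^m\deg A_j\le N.\]
If $\delta\le r$, then $N<2r$ and so $m=1$. By Lemma \ref{lem:2.3}, the genus of $E_1$ is at most $N-r=\delta-1$. The Hasse--Weil bound gives (ii).

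For (iii), fix $j$ and a nonzero $w\in W_j$. Let $K\subseteq E_j$ be the field generated over $\F_q$ by the space $W=w^{-1}W_j$, and put $\nu_j=[E_j:K]$. Let $A$ be the smallest divisor of $K$ with $W\subseteq\mL(A)$. Since $W\subseteq\mL(A_j+(w))$, the conorm of $A$ in $E_j$ is at most $A_j+(w)$. Hence $\nu_j\deg A\le\deg A_j$. Moreover, $\deg A\ge r$ because $\dim W=r+1$. It follows that
\[\nu_j\le\frac{\deg A_j}r\qquad\text{and}\qquad\deg A\le N.\]
The linear system $W$ has no base point on the curve of $K$, and it maps this curve birationally onto a curve of degree $\deg A$ in $\PP^r$. A general projection to the plane over $\overline{\F}_q$ shows that the genus of $K$ is at most $(N-1)(N-2)/2$. So $K$ has at most $q+1+N^2\sqrt q$ rational places. Each rational place of $E_j$ lies over one of them, and at most $\nu_j$ lie over the same one. Therefore
\[n=\sum_{j=1}^m|\mP_j|\le(\nu_1+\dots+\nu_m)(q+1+N^2\sqrt q).\]
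The integer $\nu_1+\dots+\nu_m$ is at most $N/r$, which proves (iii).
\end{proof}

\begin{rmk}
Part (ii) is essentially attained by the elliptic codes of \cite{LMX19} for $\delta=2$, and by the codes of genus two in \cite{GSF25} for $(r,\delta)=(4,3)$. The condition $\delta\le r$ cannot be relaxed, since Theorem \ref{thm:1.1} reaches length $2q-2$ at $\delta=r+1$.
\end{rmk}

\end{document}
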